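# A dimension-free asymptotic expansion of the heat kernel on H-type groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruno and Calzi found the leading asymptotics of the radial derivatives of the heat kernel on a fixed H-type group, in four separate regimes. We replace these by one formula, valid at every point, and extend it to all orders. The constants in the remainders do not depend on the group. This gives two-sided bounds with absolute constants for the kernel and its gradient. As an application, the H.-Q. Li gradient inequality holds with a single constant on all H-type groups.

## 1. Introduction

### 1.1 Setting

Let $G=\mathbb R^{2n}\times\mathbb R^m$ be an H-type group, given by anticommuting skew-symmetric orthogonal matrices $J_1,\dots,J_m$. Put
$$J_t=\sum_i t_iJ_i,\qquad X_j=\partial_{x_j}+\tfrac12\sum_i (J_ix)_j\,\partial_{t_i},\qquad \nabla=(X_1,\dots,X_{2n}),\qquad \Delta=\sum_jX_j^2,\qquad P_s=e^{s\Delta}.$$
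Write $R=|x|^2/4$ and $\tau=|t|$. The heat kernel at time 1 is
$$p=\frac1{(4\pi)^n(2\pi)^m}\int_{\mathbb R^m}e^{i\lambda_1\tau-R|\lambda|\coth|\lambda|}\Big(\frac{|\lambda|}{\sinh|\lambda|}\Big)^n d\lambda, \tag{1}$$
and other times follow by scaling. The radial derivatives are $p_{k,l}=\partial_R^k\partial_\tau^l\,p$. The Carnot–Carathéodory distance $d$ to the origin satisfies $d^2\asymp R+\tau$.

**Convention.** The constants in $O(\cdot)$, $\lesssim$, $\asymp$ and the constants $c,C>0$ may depend on orders and exponents such as $k,l,N$. They never depend on $n,m,x,t$.

### 1.2 Previous results

On Heisenberg groups, the asymptotics of $p$ are due to Gaveau [G], Hueber–Müller [HM], Beals–Gaveau–Greiner [BGG] and Li [L2]. On H-type groups, Eldredge [E1] and Li [L3] proved sharp two-sided bounds. Li [L3] also found the leading term of $p$ at infinity, with one formula for $\tau\lesssim R$ and a Bessel-function formula for $\tau\gg R$; see also Zhang [Z1].

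Bruno and Calzi [BC, Theorems 4.2, 4.13, 4.14] found the leading terms of all $p_{k,l}$. Their first regime, $\tau\lesssim R$, has six subcases. In the other three, $\tau/R\to\infty$ and the relative errors are:

- $O(\sqrt{R/\tau}+1/\sqrt{R\tau})$ when $R\tau\to\infty$;
- $O(\sqrt{R/\tau})$ when $R\tau\asymp1$;
- $O(\sqrt{R\tau}+1/\tau)$ when $R\tau\to0$.

They remark that they could not find a single function describing $p_{k,l}$ at infinity.

Later work gives uniform leading terms on other spaces [LZ, LMZ, CLTY]. Small-time expansions to higher order are studied in [BA, NS, T]. To my knowledge, no expansion to all orders was known that is uniform up to the cut locus $\{x=0\}$. The constants in the estimates above also depend on the dimension.

The inequality $|\nabla P_sf|\le C_GP_s|\nabla f|$ is due to Li [L1] on the first Heisenberg group, and to Eldredge [E2] and Hu–Li [HL] on H-type groups. Baudoin and Yang [BY] recently proved it on all Carnot groups, with a constant depending on the homogeneous dimension. Tensorization and projection [GL, Z2] remove the dependence on $n$ from such inequalities on Heisenberg groups, but give no uniformity in $m$.

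### 1.3 New results

Put
$$\Lambda=n+R+\tau\asymp n+d^2,\qquad h=\Lambda^{-1/2}.$$
Formula (1) makes sense for all integers $n,m\ge1$. We assume only
$$m\le 8\Lambda^{1/4}. \tag{H}$$
**Condition (H) holds at every point of every H-type group.** Indeed, $\mathbb R^{2n}$ is a Clifford module, so $2n\ge2^{\lfloor m/2\rfloor}$ and $m\le 2\log_2n+3\le8n^{1/4}$. For any other pair $(n,m)$, (H) holds outside a compact set.

Define $S(u)=-\sqrt u\cot\sqrt u$ and
$$L(u)=n\log\frac{\sqrt u}{\sin\sqrt u}+R\,S(u)=-R+\sum_{j\ge1}\Big[-n\log\Big(1-\frac u{\pi^2j^2}\Big)+\frac{2Ru}{\pi^2j^2-u}\Big]. \tag{2}$$
Let $K(z)=L(z^2)$. The derivative $K'$ increases from $0$ to $\infty$ on $[0,\pi)$. Let $y\in[0,\pi)$ solve $K'(y)=\tau$, and set
$$\varepsilon=\pi-y,\qquad \mu=L'(y^2),\qquad V=1/K''(y),\qquad M=\varepsilon^2K''(y),\qquad a=(M-n)/2 .$$
Thus $\tau=2y\mu$, and $a>0$ by Lemma 5 below. For $\beta\in\mathbb Z$ let
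$$F_\beta=e^{-M}\sum_{j\ge0}\frac{a^j(n+a)^{n+\beta+j-1}}{j!\,\Gamma(n+\beta+j)}=e^{-M}\Big(\frac{M+n}{M-n}\Big)^{\frac{n+\beta-1}2}I_{n+\beta-1}\big(\sqrt{M^2-n^2}\big),$$
where $I_\nu$ is the modified Bessel function. The main term is
$$\Pi=\frac{\varepsilon F_0}{(4\pi)^n(4\pi\mu)^{(m-1)/2}}\Big(\frac y{\sin y}\Big)^ne^{-Ry\cot y-\tau y}.$$
Finally, let $H_k(s,V)=\mathbb E(s+i\sqrt V Z)^k$, where $Z$ is a standard normal variable. This is the $k$-th Hermite polynomial with variance $V$.

**Theorem 1 (one formula).** *Assume (H), and put $e_1=|y\cot y|+h$ and $e_2=y+h$. For all $k,l\ge0$,*
$$p_{k,l}=\Pi\,\frac{F_k}{F_0}\Big[H_k\Big(-y\cot y,\frac{\pi^2V}4\Big)H_l(-y,V)+O\Big(\frac{m^2}\Lambda\Big(1+\frac k{e_1}\Big)e_1^ke_2^l\Big)\Big].$$
*In particular, at every point of every H-type group,*
$$\Big|\frac p\Pi-1\Big|\le \frac{C\,m^2}{n+d^2}$$
*with an absolute constant $C$.*

On a fixed group, $y\to\pi$ in the last three regimes of [BC], so the relative error there becomes $O(d^{-2})$. As $n\to\infty$, the ratio $p/\Pi$ tends to 1 uniformly on the whole group.

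To state the full expansion, let $v,q$ be variables near $0$ and put
$$b=1+q,\quad \zeta=y+v,\quad u=b\zeta^2-\pi^2q,\quad w=\frac v\varepsilon,\quad \xi=\frac1{1-w},\quad a_0=\frac{\pi R}\varepsilon.$$
With $\ell(w)=-\log(1-w)-w$, define
$$\begin{aligned}
\Phi&=L(u)-L(y^2)-\tau(\sqrt b\,\zeta-y), & \varphi&=n\ell(w)+aw^2\xi,\\
D_1&=-\frac{a_0}{\varepsilon^2}\frac{qv^2}{1+q}-\frac{a-a_0}{\varepsilon^3}v^3, & D_0&=\Phi-\varphi+\pi^2\mu q-\xi D_1,\\
A&=b^{(l+1)/2}(-\zeta)^l\big((\pi-\zeta)S(u)\big)^k .
\end{aligned}$$
These are explicit functions of $(v,q)$. Now treat $\xi$ as a third, independent variable, and define polynomials $Q_j$ by
$$\sum_{j\ge0}s^jQ_j(v,q,\xi)=\xi^kA(sv,s^2q)\exp\frac{D_0(sv,s^2q)+\xi D_1(sv,s^2q)}{s^2}. \tag{3}$$
The exponent is $O(s)$ by Lemma 7. Define a linear functional on polynomials by
$$\langle v^\alpha q^\gamma\xi^\beta\rangle=\varepsilon^\alpha\,\frac{(\frac{m-1}2)_\gamma}{(\pi^2\mu)^\gamma}\sum_{j=0}^\alpha(-1)^j\binom\alpha j\frac{F_{\beta-j}}{F_0},$$
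where $(\cdot)_\gamma$ is the rising factorial.

**Theorem 2 (all orders).** *Assume (H). For all $k,l\ge0$ and $N\ge1$,*
$$p_{k,l}=\frac\Pi{\varepsilon^k}\Big[\frac{F_k}{F_0}(-\varepsilon y\cot y)^k(-y)^l+\sum_{j=1}^{N-1}\langle Q_{2j-1}+Q_{2j}\rangle+O\Big(\Big(\frac{m^2}\Lambda\Big)^N\Big)\Big].$$
*The $j$-th term of the sum is $O((m^2/\Lambda)^j)$.*

**Corollary 3.** *On every H-type group, with constants independent of the group,*
$$p\asymp\frac{e^{K(y)-\tau y}}{(4\pi)^n(4\pi\mu)^{(m-1)/2}\sqrt{K''(y)}},\qquad |p_{k,l}|\lesssim\frac p{\varepsilon^{k}},\qquad |\nabla\log p|\asymp\frac{|x|}\varepsilon\asymp|x|\,\frac{n+d^2}{n+|x|d}.$$

**Theorem 4.** *There is an absolute constant $C_*$ such that, on every H-type group,*
$$|\nabla P_sf|\le C_*P_s|\nabla f|\qquad(s>0,\ f\in C_c^\infty(G)).$$

By the standard semigroup argument [BBBC, §6], the heat kernel measure at time $s$ then satisfies $\mathrm{Ent}(f^2)\le4C_*^2s\int|\nabla f|^2p_s$. Hence the Ornstein–Uhlenbeck operators of [BC, §5] have spectral gap at least $1/(2C_*^2s)$, whatever the group.

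**Remarks.**

1. *The rate $m^2/\Lambda$ is attained.* At the origin, Lemma 6 gives $\Pi=(4\pi)^{-n}(2\pi n/3)^{-m/2}(1+O(1/n))$. Insert in (1) the inequality
$$(s/\sinh s)^n\ge e^{-ns^2/6}\big(1+ns^4/180-ns^6/2835\big),$$
which follows from the product formula for $\sinh$. This gives $p/\Pi\ge1+\frac{m(m+2)}{20n}-O(1/n)$.

2. *Degenerate cases.* Where the Hermite product vanishes, Theorem 2 supplies the following terms. For odd $l$ and $\tau\to0$, one also uses $p_{k,l}=\int_0^\tau p_{k,l+1}\,d\tau'$.

3. *A sign.* On a fixed group, as $R\to\infty$ and $\tau/R\to0$, we have $y\sim3\tau/(2R)$ and $V\sim6/|x|^2$. Theorem 1 then gives the coefficients $c_{k,l,j}$ of [BC] multiplied by $(-1)^j$. This sign is missing in the arXiv version I used. It is needed, since $p_{0,2}<0$ at $\tau=0$ by (1).

**Method and credit.** The contour shift goes back to [G], and the Bessel model at the first pole to [HM, L2]. An analogue of $M$ appears in [LZ]. Using the saddle point of the whole integrand with a non-Gaussian model is an idea from statistics [D, WBB]. Our substitution $z=\sqrt b\,\zeta$ flattens the polar hypersurface, so all $m$ are treated at once. Choosing $a$ to match the second derivative of the phase makes one model valid for all $y$.

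## 2. Three lemmas

**Lemma 5.** *We have $\mu\asymp n/\varepsilon+R/\varepsilon^2\asymp\Lambda$ and $1\le M\asymp\varepsilon\Lambda$. Moreover $a=a_0+\kappa\varepsilon^2$ with $0<\kappa\lesssim n+R$.*

*Proof.* By (2),
$$\mu=\sum_{j\ge1}\Big[\frac n{\pi^2j^2-y^2}+\frac{2R\pi^2j^2}{(\pi^2j^2-y^2)^2}\Big],\qquad K''(y)=\sum_{j\ne0}\Big[\frac n{(\pi j-y)^2}+\frac{2\pi jR}{(\pi j-y)^3}\Big].$$
All terms are positive, and those with $j\neq1$ sum to $O(n+R)$. The term $j=1$ of $K''(y)$ is $(n+2a_0)/\varepsilon^2$. This gives the claim on $a$, as well as $\mu\asymp n/\varepsilon+R/\varepsilon^2$ and $n\le M\asymp\varepsilon\mu$.

Since $\tau\le2\pi\mu$, we have $\Lambda\lesssim\mu$. Conversely, $\mu\lesssim n+R$ if $y\le1$, and $\mu\le\tau/2$ if $y\ge1$. ∎

Let $\mathcal C$ be the union of the rays $\arg w=\pm\pi/3$, oriented upwards. Put
$$\psi=\frac{M|w|^2}{1+|w|},\qquad B_{\alpha,\beta}=\frac1{2\pi i}\int_{\mathcal C}w^\alpha\xi^\beta e^{\varphi}\,dw .$$
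We shall use the identities
$$\operatorname{Re}\frac{w^2}{1-w}=\frac{\operatorname{Re}(w^2)-|w|^2\operatorname{Re}w}{|1-w|^2},\qquad \ell(w)=\int_0^1\frac{(sw)^2}{1-sw}\frac{ds}s. \tag{4}$$

**Lemma 6.**

(a) *On $\mathcal C$ we have $|\xi|\le2/(1+|w|)$ and $\operatorname{Re}\varphi\le-\psi/4$. Also $\int_{\mathcal C}|w|^\alpha e^{-\psi/8}|dw|\lesssim M^{-(\alpha+1)/2}$ for $\alpha\ge0$.*

(b) *$B_{0,\beta}=F_\beta$ for all $\beta\in\mathbb Z$.*

(c) *For integers $\alpha,\beta\ge0$,*
$$|B_{\alpha,\beta}|\lesssim M^{-1/2-\lceil\alpha/2\rceil},\qquad \sqrt{2\pi M}\,F_\beta=1+O(1/M),\qquad F_\beta\asymp M^{-1/2}.$$

*Proof.* (a) Let $\sigma=|w|$. Then $|1-w|^2=1-\sigma+\sigma^2$ lies between $(1+\sigma)^2/4$ and $(1+\sigma)^2$. By (4),
$$\operatorname{Re}(w^2\xi)\le-\frac{\sigma^2}{2(1+\sigma)},\qquad \operatorname{Re}\ell(w)\le-\frac{\sigma^2}{4(1+\sigma)}.$$
Now use $M=n+2a$. For the integral, split at $\sigma=1$ and use $M\ge1$.

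(b) With $s=1-w$ we have $\xi^\beta e^\varphi=e^{-M}s^{-n-\beta}e^{(n+a)s+a/s}$. Expand $e^{a/s}$ and apply Hankel's formula for $1/\Gamma$.

(c) Near $0$ we have $\varphi=Mw^2/2+\varphi_3w^3+O(M|w|^4)$, where $\varphi_3=n/3+a\le M$. So for $w\in\mathcal C$ in a small disc of absolute radius,
$$\xi^\beta e^\varphi=e^{Mw^2/2}(1+\beta w+\varphi_3w^3)+O\big((|w|^2+M|w|^4+M^2|w|^6)e^{-M|w|^2/8}\big).$$
The rest of $\mathcal C$ contributes $O(e^{-cM})$, both for the true integrand and for the Gaussian term. Moving the Gaussian integral to $i\mathbb R$ gives
$$B_{\alpha,\beta}=(2\pi M)^{-1/2}\,\mathbb E\big[W^\alpha(1+\beta W+\varphi_3W^3)\big]+O(M^{-(\alpha+3)/2}),\qquad W=iZ/\sqrt M .$$
Odd moments of $W$ vanish. This proves the first two claims, and the third for large $M$. For bounded $M$, the pair $(n,a)$ lies in a compact subset of $\mathbb N\times[0,\infty)$, on which the series defining $F_\beta$ is continuous and positive. ∎

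Give the monomial $v^\alpha q^\gamma$ the *weight* $\alpha+2\gamma$.

**Lemma 7.** *The functions $A$ and $D_0$ extend holomorphically to $|v|,|q|\le1/10$, where $|A|\lesssim1$ and $|D_0|\lesssim\Lambda$. The Taylor series of $D_0$ contains only monomials of weight at least 3.*

*Proof.* On this bidisc $|u|\le2\pi^2$, and
$$\pi^2-u=b(\pi-\zeta)(\pi+\zeta),\qquad \pi-\zeta=\varepsilon(1-w). \tag{5}$$
The function $S(u)-2\pi^2/(\pi^2-u)$ is holomorphic on $|u|\le2\pi^2$. With (5), this proves the claim on $A$.

By (2), $L(u)+n\log(\pi^2-u)-2\pi^2R/(\pi^2-u)$ is holomorphic and $O(n+R)$ on $|u|\le 2\pi^2$. Also
$$\frac{2\pi^2R}{\pi^2-u}=\frac{a_0\xi}b+\frac{\pi R}{b(\pi+\zeta)},\qquad \xi=1+w+w^2\xi .$$
By Lemma 5, $nw$ and $a_0(1+w)$ are $O(\Lambda)$ on the bidisc. Therefore
$$\Phi=n\ell(w)+\frac{a_0}b\,w^2\xi+E(v,q),$$
where $E$ is holomorphic and $O(\Lambda)$ on the bidisc.

At $(0,0)$ we have $\Phi=\Phi_v=0$, $\Phi_{vv}=M/\varepsilon^2$, and
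$$\Phi_q=-\mu(\pi^2-y^2)-\tau y/2=-\pi^2\mu.$$
Hence $E=E_v=0$, $E_{vv}=2\kappa$ and $E_q=-\pi^2\mu$ there. Using $\xi=1+w\xi$, one checks that $D_0=E+\pi^2\mu q-\kappa v^2$. The claims on $D_0$ follow. ∎

## 3. Localization

In (1), write $\lambda=(iz,\eta)$ with $\eta\in\mathbb R^{m-1}$. Put $q=|\eta|^2/\pi^2$ and $u=z^2-|\eta|^2$. Then
$$p_{k,l}=\frac{e^{K(y)-\tau y}}{(4\pi)^n(2\pi)^{m-1}}\int_{\mathbb R^{m-1}}\frac1{2\pi i}\int_{i\mathbb R}e^{\Phi}S(u)^k(-z)^l\,dz\,d\eta, \tag{6}$$
where $\Phi=L(u)-L(y^2)-\tau(z-y)$. For $z=\sqrt b\,(y+v)$ this agrees with the notation of §1.3. If $m=1$, there is no $\eta$-integral and $q=0$.

Let $r=c_0\Lambda^{-1/4}$, where $c_0\le1/20$ is an absolute constant fixed below. For each $\eta$, the integrand is singular only at real $z$ with $|z|\ge\pi\sqrt b$, and it decays exponentially in vertical strips. We may therefore use the following contours.

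- If $q\le r$, take $z=\sqrt b\,(y+v)$. Here $v$ runs over the two segments $[0,re^{\pm i\pi/3}]$, continued by vertical half-lines.
- If $q>r$, take the line $\operatorname{Re}z=y\sqrt{1+r}$.

The *local part* is $\Omega=\{(w,\eta):w\in\mathcal C,\ |v|\le r,\ q\le r\}$. The rest is the *outer part*.

### The local part

Let $d\nu=(\mu/\pi)^{(m-1)/2}e^{-\mu|\eta|^2}d\eta$. Under this probability measure, $\mu|\eta|^2=\pi^2\mu q$ has the Gamma law with parameter $(m-1)/2$. Since $w=1-\xi^{-1}$, Lemma 6(b) shows that
$$\langle Q\rangle=\frac1{2\pi iF_0}\iint_{\mathcal C\times\mathbb R^{m-1}}Q\,e^\varphi\,dw\,d\nu \tag{7}$$
for every polynomial $Q(v,q,\xi)$. Put $D=D_0+\xi D_1$, so that $\Phi=\varphi-\mu|\eta|^2+D$, and define
$$\mathcal I[g]=\frac1{2\pi iF_0}\iint_\Omega g\,e^{\varphi+D}\,dw\,d\nu .$$
As $dz=\varepsilon\sqrt b\,dw$, the local part of (6) is exactly $\varepsilon^{-k}\Pi\,\mathcal I[\xi^kA]$.

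On $\Omega$ we have $\psi\asymp\Lambda|v|^2/(\varepsilon+|v|)\gtrsim\Lambda|v|^2$. We also have $a_0|w^2\xi|\le\psi$ and $\kappa/\varepsilon\lesssim\Lambda$. Lemma 7 therefore gives
$$|D|\lesssim\Lambda(|v|^3+|v|q+q^2)+q\psi\lesssim r(\psi+\mu|\eta|^2).$$
By (H), $rm\le8c_0$. We fix $c_0$ so small that
$$|D|\le\frac\psi8+\frac{\mu|\eta|^2}{2m}\quad\text{on }\Omega. \tag{8}$$

Put $Y=1+M|w|^2+\mu|\eta|^2/m$. On all of $\mathcal C\times\mathbb R^{m-1}$,
$$|v|\lesssim hY^{1/2},\qquad q\lesssim mh^2Y. \tag{9}$$
For each integer $j\geq 0$,
$$\int\Big(\frac{\mu|\eta|^2}m\Big)^je^{\mu|\eta|^2/(2m)}d\nu=\frac{(\frac{m-1}2)_j}{m^j}\Big(1-\frac1{2m}\Big)^{-\frac{m-1}2-j}\lesssim1 .$$
Together with Lemma 6, this gives
$$\frac1{F_0}\iint_{\mathcal C\times\mathbb R^{m-1}}Y^j\,|e^{\varphi}|\,e^{\psi/8+\mu|\eta|^2/(2m)}\,|dw|\,d\nu\lesssim1. \tag{10}$$
In particular, by (8),
$$|\mathcal I[g]|\lesssim\sup_\Omega\,|g|\,Y^{-j}. \tag{11}$$

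### The outer part

**Lemma 8.** $p_{k,l}=\varepsilon^{-k}\Pi\,\big(\mathcal I[\xi^kA]+O(e^{-c\sqrt\Lambda})\big)$.

*Proof.* **Step 1: bounds for $L$.** By (2), $L$ is increasing on $(-\infty,\pi^2)$, and
$$\operatorname{Re}L(u)\le L(\operatorname{Re}u)\qquad\text{if }\operatorname{Re}u<\pi^2. \tag{12}$$
Put $\delta=u-y^2$. We claim that
$$\operatorname{Re}L(u)\le L(y^2)+\mu\max(\operatorname{Re}\delta,0)\qquad\text{if }|\arg\delta|\ge\pi/3. \tag{13}$$
For $\operatorname{Re}\delta\le0$ this follows from (12). Otherwise, put $w_j=\delta/(\pi^2j^2-y^2)$. Then
$$L(u)-L(y^2)-\mu\delta=\sum_{j\ge1}\Big[n\ell(w_j)+\frac{2R\pi^2j^2}{\pi^2j^2-y^2}\,\frac{w_j^2}{1-w_j}\Big],$$
and each term has nonpositive real part by (4).

**Step 2: geometry of the contour.** Put $\sigma_1=2y\operatorname{Re}(z-y)$ and $\sigma_2=\sigma_1-\operatorname{Re}\delta$. We show that on the outer part
$$|\arg\delta|\ge\pi/3,\qquad \sigma_1\ge y^2r/\pi,\qquad \sigma_2\ge r^2/2. \tag{14}$$

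On the upper half-line, $\delta=bv(2y+v)-q(\pi^2-y^2)$, with $\arg v\in[\pi/3,\pi/2]$ and $\arg(2y+v)\in[0,\pi/2]$. This gives the first claim. Since $\operatorname{Re}v=r/2$, we have $\sigma_1\ge yr$. Since $\operatorname{Re}(v^2)\le-r^2/2$ and $\sqrt b-1\ge q/3$,
$$\sigma_2=2y^2(\sqrt b-1)+q(\pi^2-y^2)-(b-\sqrt b)yr-b\operatorname{Re}(v^2)\ge\tfrac23\pi^2q-\pi qr+\tfrac12r^2\ge\tfrac12r^2 .$$
The lower half-line is symmetric.

For $q>r$ we have $\operatorname{Re}\delta\le-(\pi^2-y^2)r<0$ and $\sigma_1\ge\frac23y^2r$. These imply (14) as well.

**Step 3: smallness.** We have $\operatorname{Re}\Phi=\operatorname{Re}L(u)-L(y^2)-\mu\sigma_1$. If $\sigma_1\ge r^2/4$, then (13) gives
$$\operatorname{Re}\Phi\le-\mu\min(\sigma_1,\sigma_2)\le-\mu r^2/4.$$
If $\sigma_1<r^2/4$, then (14) gives $y<1$ and $\operatorname{Re}\delta\le-r^2/4$. In that case $L'\gtrsim n+R\asymp\Lambda$ on $[-1,1]$, and (12) gives $\operatorname{Re}\Phi\le-c\Lambda r^2$. So $\operatorname{Re}\Phi\le-c\sqrt\Lambda$ in both cases.

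**Step 4: integration.** Let $\tilde\lambda=(\operatorname{Im}z,\eta)\in\mathbb R^m$. Since $y\le\operatorname{Re}z\le4$, we have $\operatorname{Re}u\le-|\tilde\lambda|^2/4$ when $|\tilde\lambda|\ge10$. For $s\ge5$,
$$L(-s^2)\le L(0)+\log(s/\sinh s)\le L(y^2)-s/2.$$
By (12), $\operatorname{Re}\Phi\le-|\tilde\lambda|/4$ for $|\tilde\lambda|\ge10$. Averaging this with Step 3 gives, on the whole outer part,
$$|e^\Phi|\lesssim e^{-c\sqrt\Lambda-|\tilde\lambda|/8}.$$
By (14), $|\pi^2j^2-u|\ge\frac{\sqrt3}2(\pi^2j^2-y^2)$ for all $j\ge 1$. Hence $\varepsilon|S(u)|\lesssim1+|\tilde\lambda|^2$.

Lemmas 5 and 6 give $(\varepsilon F_0)^{-1}\lesssim\Lambda^{3/2}$. The outer part of (6), divided by $\varepsilon^{-k}\Pi$, is therefore at most
$$C\mu^{(m-1)/2}\Lambda^{3/2}e^{-c\sqrt\Lambda}\int_{\mathbb R^m}e^{-|\tilde\lambda|/16}d\tilde\lambda\le(C\Lambda)^{2m}e^{-c\sqrt\Lambda}.$$
Here the integral is at most $(C\sqrt m)^m$. By (H), $(C\Lambda)^{2m}\lesssim e^{c\sqrt\Lambda/2}$. ∎

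## 4. Proof of Theorem 2

**The remainder.** Write the exponent in (3) as $\sum_{j\ge1}d_js^j$, and write $A(sv,s^2q)=\sum_{j\ge0}A_js^j$. Let $(w,\eta)\in\mathcal C\times\mathbb R^{m-1}$. Lemma 7, Cauchy's estimates and the formula for $D_1$ give
$$|d_j|\le C^j\Big(\Lambda\sum_{\alpha+2\gamma=j+2}|v|^\alpha q^\gamma+M|w|^2q^{j/2}\Big),\qquad |A_j|\le C^{j+1}\sum_{\alpha+2\gamma=j}|v|^\alpha q^\gamma,$$
with $C$ independent of $j$. In both sums $\gamma\le j$. By (9), for a suitable constant $C_1$ and all $j$,
$$|d_j|\le\Theta^j,\qquad |A_j|\le C\Theta^j,\qquad\text{where }\Theta=C_1mhY^2 .$$
So the series (3) converges and is bounded on $|s|\le1/(2\Theta)$. Hence $|Q_j|\le C(2\Theta)^j$ for all $j$.

We claim that on all of $\mathcal C\times\mathbb R^{m-1}$,
$$\Big|\mathbf 1_\Omega\,\xi^kAe^D-\sum_{j<2N}Q_j\Big|\lesssim\Theta^{2N}e^{\psi/8+\mu|\eta|^2/(2m)}. \tag{15}$$
There are three cases.

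- On $\Omega\cap\{\Theta\le1/4\}$, the left side is the tail of (3) at $s=1$, which is $O(\Theta^{2N})$.
- On $\Omega\cap\{\Theta>1/4\}$, bound each term separately, using (8).
- Outside $\Omega$, (9) and (H) give $Y\gtrsim\min(\Lambda r^2,\Lambda r/m)\gtrsim\sqrt\Lambda$. Thus $\Theta\gtrsim1$, and again we bound each term separately.

Now (7), (10), (15) and Lemma 8 give
$$p_{k,l}=\varepsilon^{-k}\Pi\Big[\sum_{j<2N}\langle Q_j\rangle+O\big((mh)^{2N}\big)\Big]. \tag{16}$$

**The coefficients.** We show that
$$|\langle Q_j\rangle|\lesssim m^j\Lambda^{-\lceil j/2\rceil}. \tag{17}$$
By Lemma 6(c) and $M\asymp\varepsilon\Lambda$, for $\beta\ge0$ we have
$$|\langle v^\alpha q^\gamma\xi^\beta\rangle|\lesssim\varepsilon^\alpha M^{-\lceil\alpha/2\rceil}(m/\Lambda)^\gamma\lesssim\varepsilon^{\lfloor\alpha/2\rfloor}m^\gamma\Lambda^{-\lceil\alpha/2\rceil-\gamma}. \tag{18}$$

Each term of $Q_j$ is a product of a power of $\xi$, one Taylor monomial of $A$, and some number $\iota\le j$ of Taylor monomials of $D_0$ or $D_1$. Its total weight is $\alpha+2\gamma=j+2\iota$. A monomial of weight $j'+2\ge3$ has degree at most $j'$ in $q$, so $\gamma\le j$.

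The monomials of $D_0$ and $D_1$ have coefficients $O(\Lambda)$, except those from the first term of $D_1$. These have coefficients $O(\Lambda/\varepsilon)$, and each contains $v^2$. So at most $\lfloor\alpha/2\rfloor$ of them occur, and the coefficient of the product is $O(\Lambda^\iota\varepsilon^{-\lfloor\alpha/2\rfloor})$. Since $\lceil\alpha/2\rceil+\gamma=\lceil j/2\rceil+\iota$, (18) yields (17).

By (17), $\langle Q_{2N-1}\rangle$ can be absorbed in the remainder of (16). Finally, $Q_0=\xi^k(-y)^l(-\varepsilon y\cot y)^k$. This proves Theorem 2. ∎

## 5. Proofs of Theorem 1 and Corollary 3

### Proof of Theorem 1

Put $S_0=-y\cot y$ and $\mathcal E=m^2h^2(1+k/e_1)e_1^ke_2^l$. By Lemma 5, $V\asymp\varepsilon h^2$.

Suppose first that $y\ge2$. Then $e_1\asymp|S_0|\asymp1/\varepsilon$ and $e_2\asymp1$. The Hermite product equals $S_0^k(-y)^l+O(h^2\varepsilon^{-k})$. So the claim is Theorem 2 with $N=1$.

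Now let $y\le2$. Then $\varepsilon\asymp1$ and $M\asymp\Lambda$, so $F_k/F_0=1+O(h^2)$. By Lemma 8, it suffices to prove
$$\mathcal I\big[b^{(l+1)/2}(-y-v)^lS(u)^k\big]=H_k(S_0,\pi^2V/4)\,H_l(-y,V)+O(\mathcal E). \tag{19}$$

On $\Omega$ we have $|u|\le6$ and $u-y^2=2yv+O(|v|^2+q)$. On the disc $|u|\le6$, the derivatives of $S$ are $O(1)$ and those of $L$ are $O(\Lambda)$. Put
$$\theta=\theta(y)=2yS'(y^2)=\frac y{\sin^2y}-\cot y,$$
so that $\theta=O(y)$. Since $K''(y)=2\mu+4y^2L''(y^2)$, we obtain
$$S(u)=S_0+\theta v+O(|v|^2+q),$$
$$\Phi_v=2b\zeta L'(u)-2y\mu\sqrt b=\frac vV+O\big(\Lambda(y+|v|)(|v|^2+q)\big). \tag{20}$$
By (9) and $mh\lesssim1$,
$$|v|^2+q\lesssim mh^2Y,\qquad y+|v|\lesssim e_2Y,\qquad |S_0|+|v|+q\lesssim e_1Y.$$
So by (11), the left side of (19) equals $\mathcal I[(-y-v)^l(S_0+\theta v)^k]+O(\mathcal E)$.

We next compute the moments $\mathcal I[v^\alpha]$. Theorem 2 with $k=l=0$, Lemma 8 and (11) give $\mathcal I[1]=1+O(m^2h^2)$. For $\alpha\ge1$, integrate $\partial_v(v^{\alpha-1}e^{\varphi+D})$ over $\Omega$. At $|v|=r$ we have $\psi\gtrsim\sqrt\Lambda$, so by (8) the boundary terms are $O(e^{-c\sqrt\Lambda})$. Then (20) and (11) give
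$$\mathcal I[v^\alpha]=-(\alpha-1)V\,\mathcal I[v^{\alpha-2}]+O(me_2h^{\alpha+1}),$$
where the first term is absent for $\alpha=1$. The moments of $W=i\sqrt VZ$ satisfy this recursion without error. By induction,
$$\mathcal I[v^\alpha]=\mathbb EW^\alpha+O(m^2h^{\alpha+2}+me_2h^{\alpha+1})\qquad(\alpha\ge1).$$

Expand $(-y-v)^l(S_0+\theta v)^k$ into terms $y^{l-\alpha}S_0^{k-\beta}\theta^\beta v^{\alpha+\beta}$. We make two replacements in each term.

- Replace $\mathcal I[v^{\alpha+\beta}]$ by $\mathbb EW^{\alpha+\beta}$. This costs $O(\mathcal E)$. Indeed, $e_2y^{l-\alpha}h^{\alpha-1}\le e_2^l$ if $\alpha\ge1$, and $|S_0|^{k-\beta}h^{\beta-1}\le e_1^{k-1}$ if $\beta\ge1$.
- Replace $\mathbb EW^{\alpha+\beta}$ by $\mathbb EW^\alpha\,\mathbb EW^\beta$. This changes only terms with $\alpha,\beta\ge1$. Since $\theta=O(y)$, these terms are $O(h^2e_1^{k-1}e_2^l)$.

The result is $H_k(S_0,\theta^2V)H_l(-y,V)+O(\mathcal E)$.

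Finally, $\theta(\pi/2)=\pi/2$, so $|\theta^2-\pi^2/4|\lesssim|y-\pi/2|\lesssim|S_0|$ on $[0,2]$. Replacing $\theta^2$ by $\pi^2/4$ therefore changes $H_k$ by $O(kh^2e_1^{k-1})$. This proves (19). ∎

### Proof of Corollary 3

A direct computation gives, for $t\neq0$,
$$\nabla R=\tfrac12x,\qquad\nabla\tau=\tfrac12J_{t/\tau}x,\qquad\Delta R=n,\qquad\Delta\tau=(m-1)R/\tau. \tag{21}$$
The vectors $\nabla R$ and $\nabla\tau$ are orthogonal, and each has squared length $R$. Hence $|\nabla p|^2=R(p_{1,0}^2+p_{0,1}^2)$.

By (H), $m^2/\Lambda\le64h$. So when $\Lambda$ exceeds an absolute constant $\Lambda_0$, Theorem 2 gives $p\asymp\Pi$, $|p_{k,l}|\lesssim\varepsilon^{-k}p$, and
$$\frac{p_{1,0}}p=-\frac{F_1}{F_0}\,y\cot y+O(h/\varepsilon),\qquad\frac{p_{0,1}}p=-y+O(h). \tag{22}$$
We have $F_1\asymp F_0\asymp M^{-1/2}$ and $y/\sin y\asymp1/\varepsilon$. This gives the stated bound for $p$, and $|\nabla\log p|\asymp|x|/\varepsilon$.

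The range $\Lambda\le\Lambda_0$ involves finitely many pairs $(n,m)$ and a compact set of $(R,\tau)$. It suffices to know that $p>0$ and $(p_{1,0},p_{0,1})\ne0$ there. By (2), $s\mapsto L'(-s)$ is completely monotone. Hence so is $s\mapsto e^{L(-s)}$, which also vanishes at infinity. By Bernstein's theorem, $p(x,\cdot)$ is a positive mixture of centred Gaussians. So $p>0$, and $p_{0,1}<0$ for $\tau>0$. At $\tau=0$, (1) shows that $p_{1,0}<0$.

Finally, Lemma 5 gives
$$\varepsilon\asymp \frac n\Lambda+\sqrt{\frac R\Lambda}\asymp\frac{n+|x|d}{n+d^2},$$
where we used $|x|\sqrt n\le n+|x|^2\le n+|x|d$. ∎

## 6. Proof of Theorem 4

Let $C_G$ be the best constant in $|\nabla P_sf|\le C_GP_s|\nabla f|$. We use the theorem of [E2, HL] that $C_G<\infty$ for each H-type group. We shall prove
$$C_G\le C+Cn^{-1/2}C_G. \tag{23}$$
This gives $C_G\le2C$ when $n\ge4C^2$. There are only finitely many H-type groups with $n<4C^2$, up to isometric isomorphism, because a Clifford algebra has finitely many orthogonal modules of each dimension. So (23) implies the theorem.

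The splitting into near and far regions and the commutator identity follow [BBBC, E2]. Step 2 combines the reverse Poincaré computation of [BBBC, BB] with the usual semigroup interpolation. What is new is the dimension-free input from §5 and the absorption in (23).

Let $\rho=(R^2+\tau^2)^{1/2}$, so that $|\nabla\rho|^2=R$. Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to 1 on $[0,1/2]$ and to 0 on $[1,\infty)$. Corollary 3 and Lemma 5 give
$$|p_{0,1}|\lesssim p,\qquad|\nabla\log p|^2\lesssim R/\varepsilon^2\lesssim\Lambda. \tag{24}$$

**Step 1: a Hardy inequality.** *There is an absolute constant $\rho_0\ge1$ such that*
$$\int|g|\,|x|\,p\lesssim\int|\nabla g|\,p \tag{25}$$
*for every smooth $g$ that vanishes on $\{\rho\le\rho_0n\}$ and is constant outside a compact set.*

On $\{x\ne0\}$, put $\alpha=\chi(\tau/R)$ and
$$U=R^{-1/2}\big(\alpha\nabla R+(1-\alpha)\nabla\tau\big).$$
This field is smooth and $|U|\le1$. By (21),
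$$\frac{\sum_jX_j(pU_j)}{R^{1/2}p}=\alpha\frac{p_{1,0}}p+(1-\alpha)\frac{p_{0,1}}p+\Big[\alpha_R-\alpha_\tau+\frac{(n-\frac12)\alpha}R+\frac{(m-1)(1-\alpha)}\tau\Big].$$
The bracket is $O(n/\rho)$. Suppose $\rho\ge n$.

- Where $\alpha\neq0$, we have $R\theta(y)\le K'(y)=\tau\le R$. The function $\theta$ is increasing and $\theta(\pi/2)>1$. So $y\le\pi/2-c$, and $y\cot y\gtrsim1$.
- Where $\alpha\ne1$, we have $\tau\ge R/2$. So $\tau\gtrsim\Lambda$, and $y=\tau/(2\mu)\gtrsim1$.

By (22), if $\rho_0$ is large enough, then
$$-\sum_jX_j(pU_j)\ge c|x|p\qquad\text{on }\{\rho\ge\rho_0n,\ x\ne0\}.$$
Multiply by $|g|$ and integrate by parts to get (25). There are no boundary terms, because $U$ is bounded, $\{x=0\}$ has codimension at least 2, and $p$ is a Schwartz function.

**Step 2: an $L^1$ Poincaré inequality.** *For $f\in C_c^\infty$ and $\bar f=\int fp$,*
$$\int|f-\bar f|\,p\lesssim C_G\int|\nabla f|\,p. \tag{26}$$

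Let $\hat\nabla$ be the right-invariant gradient, with components $\partial_{x_j}-\frac12\sum_i(J_ix)_j\partial_{t_i}$. For a unit vector $e\in\mathbb R^{2n}$ and $g\in C_c^\infty$,
$$e\cdot\nabla P_1g(0)=\int(e\cdot\hat\nabla g)\,p=-\int g\,(e\cdot\hat\nabla p). \tag{27}$$
Here $\hat\nabla p=\frac12(p_{1,0}\,x-p_{0,1}J_{t/\tau}x)$. Averaging over spheres in $x$ and using (24), we get
$$\int\frac{(e\cdot\hat\nabla p)^2}p=\frac1{2n}\int\frac{|\nabla p|^2}p\lesssim\frac1n\int\Lambda\,p\lesssim1 .$$
The last step uses $\int Rp=n$ and $\int\tau^2p=mn$, which follow from $\Delta R=n$ and $\Delta\tau^2=2mR$. By Cauchy–Schwarz, translation and dilation, $|\nabla P_sg|\lesssim s^{-1/2}\|g\|_\infty$. Consequently,
$$\int(f-\bar f)g\,p=2\int_0^1P_s\big(\nabla P_{1-s}f\cdot\nabla P_{1-s}g\big)(0)\,ds\lesssim C_G\|g\|_\infty\int|\nabla f|\,p .$$
Taking the supremum over $\|g\|_\infty\le1$ gives (26).

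**Step 3: absorption.** Put $\omega_i=J_ix\cdot e$. The vectors $J_ix$ are orthogonal and have length $|x|$, so $|\omega|\le|x|$. By (27),
$$e\cdot\nabla P_1f(0)=\int(e\cdot\nabla f)\,p-\mathcal T(f),\qquad\text{where }\mathcal T(g)=\sum_i\int\omega_i\,(\partial_{t_i}g)\,p .$$
Let $\chi_n=\chi(\rho/(2\rho_0n))$, so that $|\nabla\chi_n|\lesssim n^{-1/2}$. Put $g_1=\chi_n(f-\bar f)$ and $g_2=(1-\chi_n)(f-\bar f)$. Then $\mathcal T(f)=\mathcal T(g_1)+\mathcal T(g_2)$.

For $g_2$, integrate by parts in $t$ and use (24) and (25):
$$|\mathcal T(g_2)|\le\int|g_2|\,|x|\,|p_{0,1}|\lesssim\int|\nabla g_2|\,p .$$

For $g_1$, the commutation relations give $n\,\partial_{t_i}=\sum_{j,j'}(J_i)_{j'j}X_jX_{j'}$. We also have $J_i\nabla\omega_i=e$. One integration by parts yields
$$\mathcal T(g_1)=-\frac1n\int(m\,p\,e+J_\omega\nabla p)\cdot\nabla g_1 .$$
On the support of $g_1$ we have $\Lambda\lesssim n$, so $m+|x||\nabla\log p|\lesssim n$ by (24). Hence $|\mathcal T(g_1)|\lesssim\int|\nabla g_1|\,p$.

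Adding these bounds and using (26), we obtain
$$|\nabla P_1f(0)|\lesssim\int|\nabla f|\,p+n^{-1/2}\int|f-\bar f|\,p\lesssim(1+n^{-1/2}C_G)\,P_1|\nabla f|(0).$$
By translation and dilation, this is (23). ∎

## References

- [BA] G. Ben Arous, *Développement asymptotique du noyau de la chaleur hypoelliptique hors du cut-locus*, Ann. Sci. École Norm. Sup. 21 (1988).
- [BB] F. Baudoin, M. Bonnefont, *Reverse Poincaré inequalities, isoperimetry, and Riesz transforms in Carnot groups*, Nonlinear Anal. 131 (2016).
- [BBBC] D. Bakry, F. Baudoin, M. Bonnefont, D. Chafaï, *On gradient bounds for the heat kernel on the Heisenberg group*, J. Funct. Anal. 255 (2008).
- [BC] T. Bruno, M. Calzi, *Asymptotics for the heat kernel on H-type groups*, arXiv:1710.00198.
- [BGG] R. Beals, B. Gaveau, P. Greiner, *Hamilton–Jacobi theory and the heat kernel on Heisenberg groups*, J. Math. Pures Appl. 79 (2000).
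- [BY] F. Baudoin, G. Yang, *Li–Yau inequalities on Dirichlet spaces*, arXiv:2612.09973.
- [CLTY] Y. Chen, H.-Q. Li, J.-C. Tang, J.-Y. Yang, *Uniform heat kernel asymptotics for the Grushin operator*, arXiv:2605.25622.
- [D] H. E. Daniels, *Saddlepoint approximations in statistics*, Ann. Math. Statist. 25 (1954).
- [E1] N. Eldredge, *Precise estimates for the subelliptic heat kernel on H-type groups*, J. Math. Pures Appl. 92 (2009).
- [E2] N. Eldredge, *Gradient estimates for the subelliptic heat kernel on H-type groups*, J. Funct. Anal. 258 (2010).
- [G] B. Gaveau, *Principe de moindre action, propagation de la chaleur et estimées sous elliptiques sur certains groupes nilpotents*, Acta Math. 139 (1977).
- [GL] M. Gordina, L. Luo, *Logarithmic Sobolev inequalities on non-isotropic Heisenberg groups*, J. Funct. Anal. 283 (2022).
- [HL] J.-Q. Hu, H.-Q. Li, *Gradient estimates for the heat semigroup on H-type groups*, Potential Anal. 33 (2010).
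- [HM] H. Hueber, D. Müller, *Asymptotics for some Green kernels on the Heisenberg group and the Martin boundary*, Math. Ann. 283 (1989).
- [L1] H.-Q. Li, *Estimation optimale du gradient du semi-groupe de la chaleur sur le groupe de Heisenberg*, J. Funct. Anal. 236 (2006).
- [L2] H.-Q. Li, *Estimations asymptotiques du noyau de la chaleur sur les groupes de Heisenberg*, C. R. Math. 344 (2007).
- [L3] H.-Q. Li, *Estimations optimales du noyau de la chaleur sur les groupes de type Heisenberg*, J. Reine Angew. Math. 646 (2010).
- [LMZ] H.-Q. Li, S.-C. Mao, Y. Zhang, *Heat kernel asymptotics on the free step-two Carnot group with 3 generators*, arXiv:2312.15168.
- [LZ] H.-Q. Li, Y. Zhang, *Revisiting the heat kernel on isotropic and nonisotropic Heisenberg groups*, arXiv:1809.09029.
- [NS] R. Neel, L. Sacchelli, *Uniform, localized asymptotics for sub-Riemannian heat kernels, their logarithmic derivatives, and associated diffusion bridges*, arXiv:2012.12888.
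- [T] X. Tang, *Resurgence and complex geodesics for the Heisenberg heat kernel*, arXiv:2609.23608.
- [WBB] A. Wood, J. Booth, R. Butler, *Saddlepoint approximations to the CDF of some statistics with nonnormal limit distributions*, J. Amer. Statist. Assoc. 88 (1993).
- [Z1] Y. Zhang, *On the method of differentiation and its application to asymptotics for the heat kernel on H-type groups*, arXiv:2107.11747.
- [Z2] Y. Zhang, *On the H.-Q. Li inequality on step-two Carnot groups*, C. R. Math. 361 (2023).
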